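\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\un}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\dens}[1]{\langle #1\rangle}
\newcommand{\Ball}{\mathbb B}

\title{Non-equilibrium dynamics for infinitely many Brownian hard spheres in a bath of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

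\begin{document}
\maketitle

\begin{abstract}
We study the infinite-dimensional SDE with collision local times of the Asakura--Oosawa model, which Fradon and Zass solved for almost every initial condition under a Gibbs measure. We solve it, up to an explicit time, from every configuration with finite entropy density along lattice animals. The existence time diverges as the configuration approaches a Gibbs sample, and it is infinite for every perturbation of density zero. The results hold in every dimension $d\ge2$ and at all activities.
\end{abstract}

\section{Introduction}

This paper is about the Brownian dynamics of the Asakura--Oosawa model \cite{AO54,Vr76} out of equilibrium. The model describes a colloidal suspension by two kinds of balls: hard \emph{spheres}, which overlap nothing, and smaller \emph{particles}, which may overlap one another but not the spheres. Each ball diffuses, and is reflected when it meets a ball that it may not overlap.

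\medbreak
A finite system of this kind is a reflected Brownian motion in a non-smooth domain, covered by the work of Y.~Saisho and H.~Tanaka \cite{Sai87,ST87} and of M.~Fradon \cite{Fra10}. H.~Tanemura \cite{Tan96} treated infinitely many identical hard balls, and pair potentials were added in \cite{FRT00,FR07,Tan22}. The two-type model with finitely many spheres was solved in \cite{FKRZ24}. Our starting point is the theorem of M.~Fradon and A.~Zass \cite[Theorem~1.3]{FZ25} for infinitely many balls of both types. It gives, for every Gibbs measure $\mu$, a strong solution from $\mu$-almost every configuration, unique in a class of regular paths and reversible under $\mu$.

All these infinite-dimensional constructions rest on equilibrium estimates. They show that the set of good starting points has full measure, but give no way to decide whether a given configuration, say a lattice, belongs to it. Explicit sets of initial conditions are known for other systems: see J.~Fritz \cite{Fri87} for smooth superstable potentials in dimension $d\le4$, and S.~Banerjee, A.~Budhiraja and P.~Rudzis \cite{BBR25,BBR26} for colliding particles on the line. These methods use smoothness or the order of the particles. We know of no such result for Brownian hard balls in dimension $d\ge2$, even of a single type.

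\medbreak
We give an explicit condition under which the equation is well posed for a positive time. We then prove that the global solutions of \cite{FZ25} are stable: existence for all times survives deterministic changes of the initial configuration at infinitely many places, provided that the changes have density zero.

In Section~\ref{sec:finite} we estimate finite systems started from a fixed configuration. In Section~\ref{sec:conv} we prove that they converge on a short time interval, and establish uniqueness and reversibility. Long times are treated in Section~\ref{sec:long}.

\subsection{Allowed configurations and their entropy}

Let $d\ge2$. Spheres have radius $\mathring r$ and particles have radius $\dot r\in(0,\mathring r)$. By Brownian scaling we may assume that $2\mathring r\le1/4$. A \emph{configuration} is a locally finite family $x=(x_i)_{i\in I}$ of centres in $\R^d$, each with its type. We write $i\sim j$ if $i\neq j$ and at least one of the two balls is a sphere. For such a pair, $r_{ij}$ is the sum of the radii and $g_{ij}(x):=|x_i-x_j|-r_{ij}$ is the \emph{gap}. The set of allowed configurations is
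\[
\D:=\{x:\ g_{ij}(x)\ge0\text{ for all }i\sim j\}.
\]

We identify $c\in\Z^d$ with the \emph{cell} $c+[0,1)^d$. Two cells are adjacent if $|c-c'|_\infty=1$. For $B\subset\Z^d$, the set $B^+$ consists of $B$ and all cells adjacent to it. An \emph{animal} is a finite connected set of cells containing $0$. For $f:\Z^d\to[0,\infty]$, put $f(B):=\sum_{c\in B}f(c)$ and define the \emph{density}
\[
\dens f:=\limsup_{n\to\infty}\ \frac1n\max\{f(A):A\text{ an animal},\ |A|=n\}.
\]
This is the growth rate studied for greedy lattice animals in \cite{CGGK93}. It is subadditive, $\dens{\un_{B^+}}\le9^d\dens{\un_B}$, and $\dens{\un_B}=1$ if $B$ is infinite and connected.

We call $B$ \emph{thin} if $\dens{\un_B}=0$. An animal with $n$ cells can be toured in $2n$ steps. Hence $B$ is thin whenever the distance from $c\in B$ to the rest of $B$ tends to infinity with $|c|$, however slowly. A thin set may thus have of the order of $R^d/\log\log R$ cells within distance $R$ of the origin.

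\begin{definition}
For $x\in\D$, let $m_i(x)$ be the number of centres in the cell of $x_i$, and set
\[
\eta_i(x):=\min\Big(\frac12,\ \inf_{j\sim i}g_{ij}(x)\Big),\qquad
h_i(x):=1+\log\frac{m_i(x)}{\eta_i(x)},\qquad
h_x(c):=1+\sum_{i:\,x_i\in c}h_i(x).
\]
We call $\dens{h_x}$ the \emph{entropy density} of $x$. For finite $x$ we also write $h(x):=\sum_ih_i(x)$.

For $x,y\in\D$, let $\Delta(x,y)$ be the set of cells $c$ such that the unlabelled configurations $x$ and $y$ differ in $\{c\}^+$. The \emph{defect density} of $x$ relative to $y$ is
\[
\theta(x|y):=\dens{h_x\un_{\Delta(x,y)}}.
\]
\end{definition}
Note that $h_x(c)$ only depends on the balls in $\{c\}^+$, and that deleting other balls cannot increase $h_i$.

\subsection{The dynamics}

Let $\sigma_i=1$ for spheres and $\sigma_i=\dot\sigma>0$ for particles, and let $(W_i)_{i\in I}$ be independent Brownian motions in $\R^d$. The equation of \cite{FZ25} reads
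\begin{equation}\label{eq:S}\tag{$\mathcal S$}
X_i(t)=x_i+\sigma_iW_i(t)+\sigma_i^2\sum_{j\sim i}\int_0^t(X_i-X_j)(s)\,dL_{ij}(s),\qquad X(t)\in\D.
\end{equation}
The local times $L_{ij}=L_{ji}$ are continuous and non-decreasing, start from $0$, and increase only when $g_{ij}(X)=0$. A \emph{solution} is a family $X$ of continuous paths for which such local times exist. This notion is pathwise. A solution is \emph{strong} if it is adapted, with a choice of its local times, to the Brownian filtration.

Our uniqueness class is defined by continuity in time, measured in density.

\begin{definition}
For a solution on $[0,T]$, let $F(s,\delta,a)$ be the set of cells visited during $[s,s+\delta]$ by those balls whose path on this interval has diameter larger than $a$. The solution is \emph{tame} if
\[
\lim_{\delta\downarrow0}\dens{\un_{F(s,\delta,a)}}=0\qquad\text{for all }s\in[0,T),\ a>0.
\]
We say that \eqref{eq:S} is \emph{well posed from $x$ on $[0,T]$} if it has a strong solution which, on an event of probability one, is tame and is the only tame solution. It is \emph{globally well posed} if this holds for every $T$.
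\end{definition}

Unless stated otherwise, $C$ denotes constants depending only on $d,\mathring r,\dot r,\dot\sigma$.

\subsection{Main results}

Our first theorem makes no reference to an equilibrium measure.

\begin{theorem}\label{th:local}
From every $x\in\D$ with $\dens{h_x}<\infty$, the equation \eqref{eq:S} is well posed on $[0,e^{-C\dens{h_x}}]$.
\end{theorem}

For $\mathring z,\dot z\ge0$, let $\G_{\mathring z,\dot z}$ be the set of Gibbs measures with these activities. Thus $\mu\in\G_{\mathring z,\dot z}$ is a probability on $\D$ with the following property: given the balls outside a bounded set, the spheres and particles inside are independent Poisson processes of intensities $\mathring z$ and $\dot z$, conditioned on the whole configuration being allowed.

\begin{theorem}\label{th:global}
For all $\mathring z,\dot z\ge0$ there is $c_0\in(0,e^{-e})$ such that the following holds for any $\mu\in\G_{\mathring z,\dot z}$, for $\mu$-almost every $y$, and for \emph{every} $x\in\D$, with $\theta:=\theta(x|y)$.
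\begin{enumerate}
\item[(i)] If $\theta=0$, then \eqref{eq:S} is globally well posed from $x$.
\item[(ii)] If $0<\theta\le c_0$, then \eqref{eq:S} is well posed from $x$ up to time $c_0\log(1/\theta)/\log\log(1/\theta)$.
\end{enumerate}
The solution with initial law $\mu$ is reversible. Statements (i) and (ii) also hold for every $y$ with no sphere and at most $m$ particles per cell, with $c_0$ depending on $m$.
\end{theorem}

The existence and reversibility statements of \cite[Theorem~1.3]{FZ25} are the case $x=y$. Here are some initial conditions that are now covered.

\begin{corollary}\label{cor:ex}
Fix $m\in\N$ and $\eta>0$.
\begin{enumerate}
\item[(a)] Let $x$ have at most $m$ balls per cell and all gaps at least $\eta$. Then \eqref{eq:S} is well posed from $x$ up to a positive time depending on $x$ only through $m$ and $\eta$. If the cells containing a sphere form a thin set, it is globally well posed.
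\item[(b)] The equation is well posed for a positive time from almost every sample of any $\D$-valued point process whose $n$-point correlation functions are bounded by $z^n$, for some $z$ and all $n$.
\item[(c)] For $\mu$-almost every $y$, the equation is globally well posed from every $x$ obtained as follows. Choose a thin set of cells. In each of them, delete any balls and insert at most $m$ new ones, all gaps of the new balls being at least $\eta$.
\end{enumerate}
\end{corollary}

Part (a) includes crystals arbitrarily close to the densest packing, and a half-space of crystal facing pure solvent. In (c) one may put a sphere at the centre of each cell of an infinite thin set. The resulting configurations, and all their modifications in bounded regions, form a null set for every Gibbs measure.

At equilibrium, uniqueness also holds under a growth condition on each path separately. Call a solution $X$ started from $y$ \emph{slow} on $[0,T]$ if, for some $\beta\in(0,1)$,
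\begin{equation}\label{eq:slow}
\sup\big\{|X_i(t)-X_i(s)|:\ s,t\le T,\ |t-s|\le|y_i|^{-\beta}\big\}\longrightarrow0\qquad\text{as }|y_i|\to\infty.
\end{equation}

\begin{theorem}\label{th:slow}
Let $\mu\in\G_{\mathring z,\dot z}$ and $T>0$. For $\mu$-almost every $y$, almost surely, the solution of Theorem~\ref{th:global} started from $y$ is slow, and it is the only slow solution on $[0,T]$.
\end{theorem}

\begin{remark}
The process built on $[0,1]$ in \cite[Section~3.1]{FZ25} is slow with $\beta=1/2$. Indeed, a ball with $|y_i|$ large follows the penalised process of radius $R=\lceil2|y_i|\rceil$, in which its oscillation over times $1/\lfloor R^{1/3}\rfloor$ tends to zero. So the two constructions give the same process. In \cite{FZ25} uniqueness is stated in Tanemura's class, which requires the competing solution to split into finite separated groups. Our classes make no such requirement, but we do not claim that they contain his.
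\end{remark}

\begin{remark}
We do not prove global existence for a fixed $\theta>0$, and in particular not from a lattice of spheres. Initial conditions with touching balls are not covered.
\end{remark}

\subsection{Strategy of proof}

As in the cluster dynamics of Ya.~Sinai \cite{Sin74}, and as in \cite{Tan96,FZ25}, we show that for a short time the balls form finite groups which do not meet. The difficulty is to exclude fast motion when the initial law is a point mass. We approximate by free finite subsystems, with no penalisation.

\medbreak
\textbf{Step 1: An estimate linear in the entropy.}
For a finite system started from $x$, we bound an exponential moment of the total oscillation, and of the entropy at a later time, by $e^{Ch(x)}$. Under Lebesgue measure such a bound follows from the Lyons--Zheng decomposition \cite{LZ88}, which is also the tool used in \cite{FZ25}. We transfer it to $x$ by a Cameron--Martin shift, in the spirit of coupling by change of measure \cite{ATW06}. Each ball is shifted on its own time scale, before any other ball comes near it. A short scale is costly, but it only occurs if some ball moves fast, and this pays for the cost.

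\medbreak
\textbf{Step 2: Finite clusters.}
A bound of this form can be summed over all finite subsystems. For a short time, it follows that the clusters meeting a set of cells are not much larger than that set, simultaneously in all subsystems. This gives existence.

\medbreak
\textbf{Step 3: Propagation of defects.}
Two solutions with the same noise differ only on clusters that contain an initial defect. We measure sets of cells so that scattered defects remain small, and find that one time step increases $\theta$ at most to a constant times $\theta\log(1/\theta)$.

\medbreak
\textbf{Step 4: Comparison with equilibrium.}
Reversing time in finitely many clusters shows that Gibbs measures are reversible. The step can then be repeated, with a fixed length, as long as the defect density relative to the stationary solution stays below $1$.

\section{Estimates for the approximating processes}\label{sec:finite}

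\subsection{Finite systems}

In this section there are $n<\infty$ balls of given types, and $\D$ is viewed as a subset of $\R^{nd}$. In the coordinates $x_i/\sigma_i$, the equation \eqref{eq:S} describes normal reflection in a domain with the uniform exterior sphere and normal cone properties; see \cite{Fra10} and the proof of \cite[Proposition~2.2]{FKRZ24}. We use three known consequences.
\begin{itemize}
\item There is a strong solution from every $z\in\D$ \cite[Theorem~5.1]{Sai87}. We denote its law by $P_z$ and the canonical process by $Z$.
\item The $\sigma$-finite measure $Q:=\int_\D P_z\,dz$ is stationary, and invariant under time reversal on every interval $[0,t]$ \cite[Theorem~1]{ST87}.
\item Under $Q$ there is a process $\hat W$ such that $(Z(1),\hat W)$ has the same distribution as $(Z(0),W)$ and
\begin{equation}\label{eq:LZ}
2\big(Z_i(t)-Z_i(0)\big)=\sigma_i\big(W_i(t)+\hat W_i(1-t)-\hat W_i(1)\big),\qquad t\in[0,1];
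\end{equation}
see \cite{LZ88} and \cite[Section~5.7]{FOT11}.
\end{itemize}

Uniqueness holds path by path. Indeed, let $(X,L)$ and $(X',L')$ be two solutions and put $U=\sum_i\sigma_i^{-2}|X_i-X_i'|^2$. Since $2(u-v)\cdot u\le|u-v|^2$ when $|u|\le|v|$, we have $dU\le CU\sum_{i\sim j}d(L_{ij}+L'_{ij})$, and Gronwall's lemma gives $U=0$.

The local times need not be determined by the paths, so we fix a version. Take their densities with respect to any dominating measure. At each time, replace them by the vector of least Euclidean norm among the non-negative vectors that are supported on the contacts and give the same reflection terms. The result is adapted and depends only on $(X,W)$. It is computed separately on groups of balls that do not touch each other.

\subsection{Oscillation of paths}

For a continuous $f:[0,1]\to\R^d$ and an interval $J$, let $N(f;\eps,J)$ be the largest number of intervals $[s,t]\subset J$ with disjoint interiors and $|f(t)-f(s)|\ge\eps$. The set $f(J)$ has diameter at most $(N+1)\eps$, and lies within distance $\eps$ of a set of at most $N+1$ points. Define
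\[
\eps_l:=2^{-l/4},\qquad \Psi(f):=\sum_{l\ge0}\ \sum_{J}\eps_l^{-1}N(f;\eps_l,J),
\]
where $J$ runs over the $2^l$ closed dyadic intervals of length $2^{-l}$. For a finite family of paths, $\Psi(X):=\sum_i\Psi(X_i)$. The functional $\Psi$ is invariant under translation, change of sign and time reversal, and
\begin{equation}\label{eq:Psi}
\Psi(f+g)\le\Psi(2f)+\Psi(2g),\qquad \operatorname{diam}f([0,1])\le\Psi(f)+1.
\end{equation}

Fix $x\in\D$ with $h(x)<\infty$, and let $\rho(z):=\sum_i|z_i-x_i|$. Note that $n\le h(x)$. The next two lemmas are proved in Sections~\ref{app:BM} and~\ref{app:static}.

\begin{lemma}\label{lem:BM}
For a Brownian motion $W$ in $\R^d$ and all $a,b>0$, we have $Ee^{a\Psi(bW)}<\infty$.
\end{lemma}

\begin{lemma}\label{lem:static}
There is $\gamma\in(0,1/4]$, depending only on $d$ and $\mathring r$, such that:
\begin{enumerate}
\item[(a)] $\int_\D\prod_i\eta_i(z)^{-4\gamma}\varphi_i(z_i)\,dz\le C^n\prod_i\int\varphi_i$ for all functions $\varphi_i\ge0$ that are constant on cells;
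\item[(b)] $\int_\D e^{4\gamma h(z)-2\rho(z)}\,dz\le e^{Ch(x)}$.
\end{enumerate}
\end{lemma}

Together they give the stationary form of our estimate.

\begin{lemma}\label{lem:Q}
For each $a>0$ there is $C_a$, independent of $n$ and $x$, such that for all $t\in[0,1]$,
\[
Q\big(e^{a\Psi(2Z)+2\gamma h(Z(t))};\ \rho(Z(0))\le n\big)\le e^{C_ah(x)}.
\]
\end{lemma}

\begin{proof}
Let $V=\sum_i\Psi(2\sigma_iW_i)$, and define $\hat V$ likewise from $\hat W$. By \eqref{eq:LZ} and \eqref{eq:Psi}, $\Psi(2Z)\le V+\hat V$. On the event $\{\rho(Z(0))\le n\}$ we also have $\rho(Z(s))\le2n+\Psi(2Z)$ for all $s$. Separating the cases $V\ge\hat V$ and $V<\hat V$, we get on this event
\[
e^{a\Psi(2Z)}\le e^{n+2aV-\rho(Z(0))}+e^{2n+(2a+2)\hat V-\rho(Z(1))}.
\]
After dropping the constraint $z\in\D$, the $Q$-integral of each term factorises over the balls. By Lemma~\ref{lem:BM}, $M(a):=Q(e^{a\Psi(2Z)};\rho(Z(0))\le n)$ is therefore at most exponential in $n$. By the Cauchy--Schwarz inequality and stationarity, the quantity in the statement is at most
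\[
e^{2n}M(2a+2)^{1/2}\Big(\int_\D e^{4\gamma h(z)-2\rho(z)}\,dz\Big)^{1/2},
\]
and Lemma~\ref{lem:static}(b) applies.
\end{proof}

\subsection{Deterministic initial conditions}

\begin{proposition}\label{prop:key}
Let $X$ be the solution from a finite $x\in\D$ with $h(x)<\infty$. For every integer $\ell\ge0$ and every $t\in[2^{-\ell},1]$,
\[
E\exp\big(\Psi(X)+\gamma h(X(t))\big)\le\exp\big(C(\ell+1)h(x)\big).
\]
\end{proposition}

\begin{proof}
Put $a_i=\eta_i(x)/8$, so that $g_{ij}(x)\ge8\max(a_i,a_j)$ for $i\sim j$. Ball $i$ is undisturbed until the positive time
\[
T_i:=\inf\big\{s:\ |X_i(s)-x_i|\ge a_i,\ \text{ or }\ |X_j(s)-x_i|\le r_{ij}+4a_i\text{ for some }j\sim i\big\}.
\]
Let $k_i^0$ be the least integer $k\ge\ell$ with $\eps_k\le a_i/m_i(x)$, so that $k_i^0\le\ell+Ch_i(x)$. Let $k_i$ be the least integer $k\ge k_i^0$ with $2^{-k}<T_i$.

\emph{Early disturbances force oscillation.} We claim that
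\begin{equation}\label{eq:early}
\sum_i(k_i-k_i^0)\le2\cdot3^d\,\Psi(X).
\end{equation}
Fix $l$, write $N_j=N(X_j;\eps_l,[0,2^{-l}])$, and consider an index $i$ with $k_i^0\le l<k_i$. Then $T_i\le2^{-l}$. At time $T_i$ some ball $j$, possibly $i$ itself, is within distance $1/2$ of $x_i$ and has moved by at least $a_i\ge\eps_l$. Thus $N_j\ge1$, and $X_j([0,2^{-l}])$ lies within distance $\eps_l\le1/16$ of at most $2N_j$ points. The centres $x_i$ of all such indices therefore occupy at most $2\cdot3^d\sum_jN_j$ cells. Each of these cells contains $m_i(x)\le\eps_l^{-1}$ centres of $x$. Summing over $l$ proves \eqref{eq:early}.

\emph{Shifting the initial condition.} Now fix deterministic values $k=(k_i)$, let $E_k$ be the event that these values occur, and put $t_i=2^{-k_i}$. For vectors $u_i$ with $|u_i|<\sqrt{t_i}/2$, define
\[
w_i(s):=(1-s/t_i)_+\,u_i,\qquad \tilde X_i:=X_i+w_i,\qquad \tilde W_i:=W_i+(w_i-u_i)/\sigma_i.
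\]
Since $|u_i|\le a_i$, we have $x+u\in\D$. We claim that, on $E_k$, $\tilde X$ solves \eqref{eq:S} from $x+u$ with noise $\tilde W$ and with the local times of $X$.

Take $i\sim j$ with $t_j\le t_i$. During $[0,t_j]$, both in $X$ and in $\tilde X$, the two balls are within $2a_i$ and $2a_j$ of $x_i$ and $x_j$, so their gap is positive. During $[t_j,t_i]$, the point $\tilde X_j=X_j$ is farther than $r_{ij}+4a_i$ from $x_i$, so the gap is again positive in both. Hence $L_{ij}(t_i)=0$. After $t_i$ neither path is changed. This proves the claim.

We have $\tilde X(t)=X(t)$, because $t_i\le2^{-\ell}\le t$. Also $2|w_i(s)-w_i(s')|<|s-s'|^{1/2}$ for $s\ne s'$. Hence $\Psi(2w_i)=0$, and $\Psi(X)\le\Psi(2\tilde X)$ by \eqref{eq:Psi}.

Let $a=1+2d\,3^d$ and $\Phi(Z):=\exp(a\Psi(2Z)+\gamma h(Z(t)))$. The shift $\tilde W-W$ is deterministic, with squared Cameron--Martin norm $\sum_i|u_i|^2/(\sigma_i^2t_i)\le Cn$. Pathwise uniqueness, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
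\[
E\big[e^{a\Psi(X)+\gamma h(X(t))};E_k\big]^2\le e^{Cn}\int\Phi^2\,dP_{x+u}.
\]
We average over $u$, which ranges over a set of volume at least $C^{-n}\prod_it_i^{d/2}$ on which $\rho(x+u)\le n$. Lemma~\ref{lem:Q} then yields
\[
E\big[e^{a\Psi(X)+\gamma h(X(t))};E_k\big]\le e^{Ch(x)}\prod_i2^{dk_i/4}.
\]

\emph{Summation.} By \eqref{eq:early}, $e^{\Psi(X)}\le e^{a\Psi(X)}\prod_i2^{-d(k_i-k_i^0)}$ on $E_k$. Therefore
\[
Ee^{\Psi(X)+\gamma h(X(t))}\le e^{Ch(x)}\prod_i\Big(2^{dk_i^0/4}\sum_{q\ge0}2^{-3dq/4}\Big)\le e^{C(\ell+1)h(x)}.\qedhere
\]
\end{proof}

\section{Convergence of the finite systems}\label{sec:conv}

We first need a notion of size for scattered sets of cells. For a finite $B\subset\Z^d$, let $\kappa(B)$ be its number of connected components, and let $\nu(B)$ be the least size of an animal containing it.

\begin{definition}
For $\alpha\in[0,1]$, set $\|\emptyset\|_\alpha=0$ and, for $B\neq\emptyset$,
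\[
\|B\|_\alpha:=|B|+\min\big\{(j+1)\kappa(B)+2^{-j}\nu(B):\ j\in\{0,1,2,\dots\},\ 2^{-j}\ge\alpha\big\}.
\]
For $H\ge1$, let $\X(H,\alpha)$ be the set of $x\in\D$ such that, for some $K<\infty$,
\[
h_x(B)\le H\|B\|_\alpha+K\qquad\text{for all finite }B.
\]
\end{definition}

From now on, $K$ denotes finite quantities that may be random and may depend on the configurations and parameters, but never on the sets of cells or of labels under consideration.

The size $\|B\|_\alpha$ and the set $\X(H,\alpha)$ increase with $\alpha$. We have $\|B\|_\alpha\ge\alpha\nu(B)$, and $\|A\|_\alpha\le3|A|$ for an animal $A$. Since $h_x=h_y$ outside $\Delta(x,y)$, it follows that
\begin{gather}
\dens{h_x}<H\ \Longrightarrow\ x\in\X(H,1)\ \Longrightarrow\ \dens{h_x}\le3H,\label{eq:class}\\
y\in\X(H,0),\ \ \theta(x|y)<\alpha\ \Longrightarrow\ x\in\X(H+1,\alpha).\label{eq:pert}
\end{gather}
If $B\subset G$ and every component of $G$ meets $B$, then $\kappa(G)\le\kappa(B)$ and $\nu(G)\le\nu(B)+|G|$, so that
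\begin{equation}\label{eq:grow}
\|G\|_\alpha\le\|B\|_\alpha+2|G|.
\end{equation}
In particular $\|B^+\|_\alpha\le C\|B\|_\alpha$. The following lemma is proved in Section~\ref{app:count}.

\begin{lemma}\label{lem:count}
(a) There is $C_0=C_0(d)$ such that $\sum_Be^{-C_0\|B\|_0}<\infty$, the sum being over all finite $B\subset\Z^d$.

(b) For each $z$ there is $H_0\ge1$ such that every $\D$-valued point process with correlation functions bounded by $z^n$ belongs almost surely to $\X(H_0,0)$.
\end{lemma}

\begin{definition}[Clusters]
Given a solution $X$ and a compact time interval $J$, two balls $i\sim j$ are \emph{linked} if the sets $X_i(J)$ and $X_j(J)$ are at distance at most $r_{ij}$. The \emph{clusters} are the connected components for this relation.

Given two solutions, whose label sets may overlap, the \emph{joint clusters} are the connected components for the union of the two relations. The \emph{trace} of a joint cluster is the set of cells visited during $J$ by its balls, in either solution. It is connected.
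\end{definition}

A finite union of clusters evolves during $J$ as an isolated finite system. For finite $S\subset I$, we write $X^S$ for the solution on $[0,1]$ started from $(x_i)_{i\in S}$ and driven by $(W_i)_{i\in S}$. Given $H\ge1$, we use the time step
\begin{equation}\label{eq:tau}
\tau:=2^{-\ell},\qquad\ell:=\lceil C_*H\rceil,
\end{equation}
where the constant $C_*$ is fixed in Lemma~\ref{lem:local}. Clusters refer to $J=[0,\tau]$ unless another interval is named. One time step is described by the next two propositions, proved in Sections~\ref{sec:exist} and~\ref{sec:defect}.

\begin{proposition}\label{prop:step}
Let $x\in\X(H,\alpha)$. Almost surely, each path $X_i^S|_{[0,\tau]}$ is independent of $S$ for $S$ large enough, and the limit $X$ has the following properties.
\begin{enumerate}
\item[(i)] It is a strong solution on $[0,\tau]$. Its clusters are finite, and each bounded set is visited by finitely many balls.
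\item[(ii)] For each $t\in(0,\tau]$, it is the only solution on $[0,t]$ whose clusters on $[0,t]$ are finite.
\item[(iii)] It is tame.
\item[(iv)] For each dyadic rational $t\in(0,\tau]$, we have $X(t)\in\X(CH\log(2/t),\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:defect}
Let $\alpha=2^{-j}$ with $j\ge0$ an integer, and let $x,y\in\X(H,\alpha)$ satisfy $\theta(x|y)<\alpha$. The solutions $X$ and $Y$ started from $x$ and $y$ can be coupled so that, almost surely,
\[
\theta\big(X(\tau)|Y(\tau)\big)\le CH^2(j+1)2^{-j}.
\]
\end{proposition}

\subsection{The size of clusters}

Let $x\in\X(H,\alpha)$, and write $\|\cdot\|=\|\cdot\|_\alpha$. We say that $S$ \emph{starts in} $B$ if $x_i$ lies in a cell of $B$ for all $i\in S$. There are at most $2^{h_x(B)}$ such sets, and each has entropy at most $h_x(B)$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:count}(a), for $C$ large and any $t\in(0,1]$, the sum
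\[
\sum_B\ \sum_{S\text{ starts in }B}\exp\Big(\Psi(X^S)+\gamma h(X^S(t))-CH\log(2/t)\,\|B\|\Big)
\]
has finite expectation. So, almost surely, for all finite $B$, all $S$ starting in $B$ and all dyadic $t\in(0,1]$,
\begin{equation}\label{eq:all}
\Psi(X^S)\le CH\|B\|+K,\qquad h(X^S(t))\le CH\log(2/t)\,\|B\|+K,
\end{equation}
where the second $K$ depends on $t$.

Let $y\in\X(H,\alpha)$ be a second configuration, possibly equal to $x$. We require that a label common to $x$ and $y$ has the same type, initial position and Brownian motion in both. For a pair of solutions and a finite $B$, let $B^*$ be the union of $B$ and of all traces of joint clusters that meet $B$.

\begin{lemma}\label{lem:local}
If $C_*$ is a large enough constant, then almost surely, for all pairs $(X^S,Y^{S'})$ of finite subsystems of $x$ and $y$, and for all finite $B$,
\[
\|B^*\|\le C\|B\|+K.
\]
\end{lemma}

\begin{proof}
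We work on the event where \eqref{eq:all} holds for both $x$ and $y$. Take $C_*>8$, so that $\eps:=\eps_\ell<1/4$. Let $G=B^*$, which is finite, and let $U$ be the union of the joint clusters whose trace meets $B$. The set $U\cap S$ starts in $G$. It is a union of clusters of $X^S$, so its paths on $[0,\tau]$ are those of $X^{U\cap S}$.

Call a path \emph{calm} if $N:=N(\,\cdot\,;\eps,[0,\tau])=0$. For each path of $U\cap S$ that is not calm, mark at most $2N$ points such that the path stays within distance $\eps$ of them. Mark also each $x_i$, $i\in U\cap S$, with $\eta_i(x)\le2\eps$; such a ball has $h_i(x)\ge\ell/6$. By \eqref{eq:all}, the number of marks is at most
\[
2\eps\,\Psi(X^{U\cap S})+\frac6\ell\,h_x(G)\le\frac{CH}{\ell}\|G\|+K.
\]
Do the same for $Y^{S'}$.

We claim that the starting point of each $i\in U$ is within $1/4+2\eps$ of a mark or of a cell of $B$. This is clear if $i$ has a path that is not calm, so suppose that its paths are calm. If $i$ has no link, it is a joint cluster by itself, and one of its paths visits $B$. Otherwise $i$ is linked to some $j$ in one of the two systems. If the path of $j$ in that system is not calm, one of its marks is close enough. If it is calm, the initial gap between $i$ and $j$ is at most $2\eps$, and the starting point of $i$ is itself marked. The claim follows.

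Every point of every path of $U$ is thus within $1/4+3\eps<1$ of a mark or of a cell of $B$. For $C_*$ large, this gives
\[
|G|\le3^d|B|+\tfrac14\|G\|+K.
\]
By \eqref{eq:grow}, $\|G\|\le(1+2\cdot3^d)\|B\|+\frac12\|G\|+2K$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}: one time step}\label{sec:exist}

Apply Lemma~\ref{lem:local} with $y=x$ and $B=\{c\}$. The set $B^*$ is connected, contains $c$, and has size bounded independently of $S$ and $S'$. Hence a finite set $V_c\subset I$ contains every joint cluster visiting $c$, for every pair $(X^S,X^{S'})$. If $S,S'\supset V_c$, such a joint cluster $U$ is a union of clusters in both systems, so both coincide on $U$ with $X^U$.

Consequently the set of balls visiting $c$, their clusters, and the paths and local times of these clusters do not depend on $S\supset V_c$. This proves the convergence and (i). The limit is adapted, and measurable in $x$, because the finite systems are.

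For (ii), let $X'$ be a solution with finite clusters on $[0,t]$. Exhaust $I$ by finite unions $S$ of these clusters. On $S$ we have $X'=X^S$ up to time $t$, and hence $X'=X$.

Lemma~\ref{lem:local} extends to the pair $(X,Y)$ of infinite solutions, by applying it to increasing finite unions of their clusters. For (iii) and (iv) we use it with $Y=X$.

Let $s<\tau$ and $a>0$, and take $l$ so large that $2\eps_l\le a$ and $s+2^{-l}<\tau$. The interval $[s,s+2^{-l}]$ is covered by two adjacent dyadic intervals $J_1,J_2\subset[0,\tau]$ of length $2^{-l}$. Write $N_q=N(\,\cdot\,;\eps_l,J_q)$. A path of diameter larger than $a$ on $J_1\cup J_2$ has $N_1+N_2\ge1$, and visits at most $3^{d+1}(N_1+N_2)$ cells during this time. Let $A$ be an animal and $S$ the union of the clusters visiting $A$. Since $S$ starts in $A^*$,
\[
|F(s,2^{-l},a)\cap A|\le3^{d+1}\eps_l\Psi(X^S)\le CH\eps_l|A|+K.
\]
So $\dens{\un_{F(s,2^{-l},a)}}\le CH\eps_l$. As $F(s,\delta,a)$ is monotone in $\delta$, this proves (iii).

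Finally, let $S$ be the union of the clusters visiting $B^+$. Then $h_{X(t)}(B)\le|B|+h(X^S(t))$, and $S$ starts in $(B^+)^*$, where $\|(B^+)^*\|\le C\|B\|+K$. Now (iv) follows from \eqref{eq:all}.\qed

\subsection{Proof of Proposition~\ref{prop:defect}: propagation of defects}\label{sec:defect}

Write $\Delta=\Delta(x,y)$ and $\Delta'=\Delta(X(\tau),Y(\tau))$. Give common labels and Brownian motions to the balls of $x$ and $y$ in the cells outside $\Delta$, and distinct ones to all others. All joint clusters are finite by Lemma~\ref{lem:local}. A joint cluster whose trace avoids $\Delta$ consists of common balls, so it moves identically in $X$ and $Y$.

Let $A$ be an animal. Then $A':=(A^+)^*$ is an animal with $|A'|\le C|A|+K$. Put $B:=\Delta\cap A'$. If $c\in\Delta'\cap A$, then $\{c\}^+$ is visited by a joint cluster whose trace meets $\Delta$. This trace lies in $A'$, so it meets $B$ and is contained in $B^*$. Therefore
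\[
\Delta'\cap A\subset(B^*)^+.
\]
Since $h_x\ge1$ and $\theta(x|y)<\alpha$, we have $|B|\le\alpha|A'|+K$. Using $\kappa(B)\le|B|$ and $\nu(B)\le|A'|$, we get
\[
\|B\|\le(j+2)|B|+\alpha|A'|\le C(j+1)\alpha|A|+K.
\]
Proposition~\ref{prop:step}(iv) at $t=\tau$, where $\log(2/\tau)\le CH$, and Lemma~\ref{lem:local} now give
\[
h_{X(\tau)}(\Delta'\cap A)\le CH^2\|(B^*)^+\|+K\le CH^2(j+1)\alpha|A|+K.
\]
Divide by $|A|$ and let $|A|\to\infty$.\qed

\subsection{Uniqueness and proof of Theorem~\ref{th:local}}

\begin{lemma}\label{lem:unique}
Let $X$ be obtained by concatenating $k$ steps of Proposition~\ref{prop:step}, each of which starts almost surely in $\X(H,1)$. Almost surely, for all $T\le k\tau$, every tame solution $X'$ on $[0,T]$ with the same initial condition and noise equals $X$.
\end{lemma}

\begin{proof}
Let $s$ be the last time up to which all paths of $X$ and $X'$ agree, and suppose that $s<T$. Take $\delta>0$ so small that $J=[s,s+\delta]$ lies in $[0,T]$ and within one step. Put $t=s$ if $s$ is the beginning of that step; otherwise let $t$ be any dyadic rational in $J$. By Proposition~\ref{prop:step}(iv) and \eqref{eq:class}, $\dens{h_{X(t)}}\le M$ for some finite $M$ depending only on $s$ and $H$.

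For $a\in(0,1/16)$, let $\Gamma$ be the union of three sets: $F(s,\delta,a)$ for $X$, the same set for $X'$, and the set of cells containing a centre $X_i(t)$ with $\eta_i(X(t))\le4a$. The third set has density at most $M/\log(1/(4a))$. Both solutions are tame. Choosing first $a$ and then $\delta$ small, we thus obtain $\dens{\un_{\Gamma^+}}<1$.

Consider a joint cluster of $(X,X')$ on $J$ with at least two balls. Call a ball \emph{quiet} if both its paths on $J$ have diameter at most $a$. A ball that is not quiet is in $\Gamma$ at time $s$, and each of its paths lies in $\Gamma$ or within distance $a$ of that position. A quiet ball is linked to some ball $j$. If $j$ is not quiet, both paths of the quiet ball stay within $1/4+3a$ of $\Gamma$. If $j$ is quiet, their gap is at most $2a$ in $X(s)=X'(s)$, hence at most $4a$ in $X(t)$, and the same conclusion holds.

So the trace is contained in $\Gamma^+$, which has no infinite connected subset. Since $X(s)$ is locally finite, all joint clusters on $J$ are finite. Uniqueness for finite systems gives $X=X'$ on $J$, contradicting the choice of $s$.
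\end{proof}

If $\dens{h_x}<\infty$, then $\dens{h_x}\ge1$ and $x\in\X(2\dens{h_x},1)$ by \eqref{eq:class}. Proposition~\ref{prop:step}, Lemma~\ref{lem:unique} and \eqref{eq:tau} prove Theorem~\ref{th:local}.

\subsection{Reversibility over one time step}\label{sec:rev}

Let $\mu\in\G_{\mathring z,\dot z}$, and let $\bar\mu$ be the law of a $\mu$-distributed configuration $\omega$ whose balls are marked with independent Brownian paths. On finite marked configurations, let $\lambda$ be the measure that gives weight $\mathring z^p\dot z^q/(p!\,q!)$ to $p$ spheres and $q$ particles, with Lebesgue positions and Wiener marks. The Gibbs property and Mecke's formula for Poisson processes give the multivariate Georgii--Nguyen--Zessin formula \cite{NZ79}: for $f\ge0$,
\begin{equation}\label{eq:GNZ}
\int\sum_{\xi\subset\omega\text{ finite}}f(\xi,\omega\setminus\xi)\,\bar\mu(d\omega)=\iint\un_\D(\xi\cup\omega)f(\xi,\omega)\,\lambda(d\xi)\,\bar\mu(d\omega).
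\end{equation}
In particular, the correlation functions of $\mu$ are bounded by $\max(\mathring z,\dot z)^n$. By Lemma~\ref{lem:count}(b), $\mu(\X(H_0,0))=1$ for some $H_0$ depending on $\mu$ only through the activities. Let $\tau$ be the time step for $H=H_0+1$.

\begin{proposition}\label{prop:rev}
For $0<t\le\tau$, the law under $\bar\mu$ of the unlabelled family of paths on $[0,t]$ is invariant under time reversal. In particular, $X(t)$ has law $\mu$.
\end{proposition}

\begin{proof}
Here clusters refer to $[0,t]$. For $\bar\mu$-almost every $\omega$ there is exactly one solution $X[\omega]$ with finite clusters. By \eqref{eq:GNZ}, almost surely the same holds for $\omega\setminus\xi$, for all finite $\xi\subset\omega$.

Fix a bounded box $\Lambda$, and call a cluster \emph{inner} if its paths stay in $\Lambda$. By uniqueness, a finite $\xi\subset\omega$ is the union of the inner clusters of $X[\omega]$ if and only if:
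\begin{itemize}
\item the paths of $X[\xi]$ stay in $\Lambda$;
\item no path of $X[\xi]$ is linked to a path of $X[\omega\setminus\xi]$;
\item $X[\omega\setminus\xi]$ has no inner cluster.
\end{itemize}
In that case $X[\omega]=X[\xi]\cup X[\omega\setminus\xi]$. Let $\chi(X[\xi],X[\omega\setminus\xi])$ be the indicator of these conditions. The second condition excludes overlaps between the two parts, so \eqref{eq:GNZ} gives, for $\Phi\ge0$,
\[
\int\Phi(X[\omega])\,\bar\mu(d\omega)=\iint\chi(X[\xi],X[\omega])\,\Phi(X[\xi]\cup X[\omega])\,\un_\D(\xi)\,\lambda(d\xi)\,\bar\mu(d\omega).
\]
The image of $\un_\D\lambda$ under $\xi\mapsto X[\xi]$ is a sum of multiples of the measures $Q$, hence invariant under time reversal. Moreover, $\chi$ depends only on the types and ranges of the paths. Therefore reversing the inner clusters, and leaving the others unchanged, preserves the law of $X[\omega]$.

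Let $\Lambda\uparrow\R^d$. By Proposition~\ref{prop:step}(i), all clusters visiting a given bounded set are eventually inner, and the result follows.
\end{proof}

\section{Long times near equilibrium}\label{sec:long}

\subsection{Proof of Theorem~\ref{th:global}: iteration of the time step}

Fix $H_0\ge1$, put $H=H_0+1$, and let $\tau$ be given by \eqref{eq:tau}. Let $\Y$ be the set of $y$ for which the successive steps $y,Y(\tau),Y(2\tau),\dots$ almost surely all lie in $\X(H_0,0)$. If $y\in\Y$, then $Y(\tau)\in\Y$ almost surely.

Both kinds of reference configuration in the theorem belong to $\Y$, for a suitable $H_0$. For a Gibbs measure, $\mu(\Y)=1$ by Section~\ref{sec:rev}. If $y$ has no sphere and at most $m$ particles per cell, the particles move independently, and each cell contains on average at most $2^dm$ of them at any time. Resampling each particle uniformly in its cell leaves $h_{Y(t)}$ unchanged, and gives correlation functions bounded by $(2^dm)^n$. So $y\in\Y$ by Lemma~\ref{lem:count}(b).

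Given an integer $j_0\ge1$, let $b$ be the least positive integer with $2^b>CH^2(j_0+1)$, where $C$ is the constant of Proposition~\ref{prop:defect}. We claim that if $y\in\Y$ and $\theta(x|y)<2^{-j}$, with $kb\le j\le j_0$, then the first $k+1$ steps from $x$ almost surely all start in $\X(H,1)$. This conclusion concerns $x$ alone, so any coupling may be used to prove it.

By \eqref{eq:pert}, $x,y\in\X(H,2^{-j})$, which settles the case $k=0$. For $k\ge1$, Proposition~\ref{prop:defect} gives a coupling with $Y(\tau)\in\Y$ and $\theta(X(\tau)|Y(\tau))<2^{-(j-b)}$ almost surely. The increments of the noise after $\tau$ are independent of $X(\tau)$, and the claim follows by induction.

By Proposition~\ref{prop:step} and Lemma~\ref{lem:unique}, the equation is therefore well posed from $x$ up to time $\tau j_0/b$ whenever $\theta(x|y)<2^{-j_0}$. For fixed $H$ we have $b=O(\log(j_0+1))$. Letting $j_0\to\infty$ proves (i), and taking the largest admissible $j_0$ proves (ii).

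With initial law $\mu$, Proposition~\ref{prop:rev} shows that $X(t)$ has law $\mu$ for all $t$. The process shifted by $t$ is a tame solution from $X(t)$, driven by the shifted noise. By uniqueness, $X$ is a time-homogeneous Markov process. Its transition operators are symmetric in $L^2(\mu)$ for times at most $\tau$, hence for all times.\qed

\subsection{Proof of Corollary~\ref{cor:ex}: examples}

In (a), $h_x$ is bounded in terms of $m$ and $\eta$, and Theorem~\ref{th:local} applies. If the spheres occupy a thin set, let $y$ be $x$ without its spheres; then $\theta(x|y)=0$. Part (b) follows from Lemma~\ref{lem:count}(b), \eqref{eq:class} and Theorem~\ref{th:local}.

In (c), let $\Gamma$ be the thin set. Then $\Delta(x,y)\subset\Gamma^+$, and $h_x$ is at most a constant multiple of $h_y$, the constant depending on $m$ and $\eta$. Since $y\in\X(H_0,0)$, for every $j$ and every animal $A$,
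\[
h_y(\Gamma^+\cap A)\le H_0\big((j+2)|\Gamma^+\cap A|+2^{-j}|A|\big)+K.
\]
Hence $\dens{h_y\un_{\Gamma^+}}\le H_02^{-j}$ for all $j$, and $\theta(x|y)=0$.\qed

\subsection{Proof of Theorem~\ref{th:slow}: slow solutions}

Here the constants may depend on the activities, and $\Ball_R:=\{z\in\R^d:|z|<R\}$.

Each step of $X$ starts in $\X(H,0)$, and $\|\{c\}\|_0\le C\log(2+|c|)$. Consider a ball that begins a step in the cell $c$. By \eqref{eq:all} and Lemma~\ref{lem:local}, its cluster $S$ satisfies $\Psi(X^S)\le C\log(2+|c|)+K$. During the step the ball moves by at most $\Psi(X^S)+1$. As soon as $2^{l/4}>\Psi(X^S)$, it moves by at most $\eps_l$ on each dyadic interval of length $2^{-l}$. There are finitely many steps before $T$, so $X$ satisfies \eqref{eq:slow} for every $\beta>0$.

For uniqueness we use the shrinking regions of \cite{Tan96,FZ25}, observing that long chains need only be excluded for $X$. A \emph{$k$-chain} is a sequence of $k$ distinct balls $i_1\sim i_2\sim\dots\sim i_k$ with consecutive gaps at most $2a$. Under $\mu$, the mean number of $k$-chains beginning in $\Ball_R$ is at most $CR^d(Ca)^{k-1}$. Fix $a\le1/8$ with $Ca\le1/2$. For integer $R$ and rational $\beta'\in(0,1)$, put
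\[
k=\lceil\log^2R\rceil,\qquad M=\lceil R^{\beta'}\rceil,\qquad\delta=T/M.
\]
By stationarity and the Borel--Cantelli lemma, almost surely, for each $\beta'$ and all large $R$, none of $X(0),X(\delta),\dots,X(T)$ has a $k$-chain beginning in $\Ball_R$.

Let $X'$ be slow with exponent $\beta$, and take $\beta'>\beta$. By \eqref{eq:slow}, the displacement of ball $i$ is $o(|y_i|)$ in both solutions. So, for large $R$, a ball that enters $\Ball_R$ in either solution starts in $\Ball_{2R}$, and moves by at most $a$ in time $\delta$ in both.

Say that the solutions \emph{agree within $R'$ at time $t$} if every ball that lies in $\Ball_{R'}$ at time $t$, in either solution, has the same path up to $t$ in both. They agree within $R$ at time $0$. Suppose that they agree within $R'\le R$ at a multiple $t<T$ of $\delta$. Take a ball that lies in $\Ball_{R'-k-2}$ at time $t+\delta$ in either solution, and follow from it a self-avoiding sequence of links on $[t,t+\delta]$. Each link joins two balls with gap at most $2a$, hence distance at most $1/2$, at time $t$ in one of the solutions. Inductively, up to the $k$-th ball, these balls lie in $\Ball_{R'}$ at time $t$ and have the same positions in both solutions. They thus form a chain in $X(t)$, so the sequence has fewer than $k$ balls.

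It follows that the joint cluster of our ball is finite and lies in $\Ball_{R'}$ at time $t$, so it moves identically in $X$ and $X'$. Hence the solutions agree within $R'-k-2$ at time $t+\delta$. At time $T$ they agree within $R-M(k+2)$, which tends to infinity with $R$.\qed

\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma~\ref{lem:BM}: Brownian oscillations}\label{app:BM}

Let $J$ have length $\delta$. From its left endpoint, consider the successive times at which $W$ has moved by $\eps/2$ since the previous such time. If $|W(t)-W(s)|\ge\eps$, then $(s,t]$ contains one of them. The waiting times are independent copies of a variable $\zeta$, and some coordinate has moved by $\eps/(2\sqrt d)$ by time $\zeta$. Thus $Ee^{-v^2\zeta/2}\le2d\,e^{-v\eps/(2\sqrt d)}$ for $v>0$. Markov's inequality, optimised in $v$, gives
\[
P\big(N(W;\eps,J)\ge k\big)\le(2d)^k\exp\Big(-\frac{k^2\eps^2}{8d\delta}\Big).
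\]
So $N_l:=N(bW;\eps_l,[0,2^{-l}])$ satisfies $P(N_l\ge k)\le(2d)^k\exp(-k^22^{l/2}/(8db^2))$. We apply H\"older's inequality across levels, with exponents $p_l=(l+1)(l+2)$, and use independence within each level:
\[
Ee^{a\Psi(bW)}\le\prod_{l\ge0}\big(E\exp(a\,p_l2^{l/4}N_l)\big)^{2^l/p_l}.
\]
Each expectation on the right is finite. Since $p_l2^{l/4}=o(2^{l/2})$, it is at most $1+4^{-l}$ for large $l$, and the product converges.\qed

\subsection{Proof of Lemma~\ref{lem:static}: integrals of the entropy}\label{app:static}

(a) Order the balls with the spheres first. Let $\eta_i^-$ be the minimum of $1/2$ and of the gaps between $i$ and the spheres preceding it. If $\eta_i<\eta_i^-$, then $i$ is a sphere and $\eta_i=g_{ij}\ge\eta_j^-$ for some later ball $j$ within distance $1$. By the hard core, each $j$ arises in this way for at most $M=M(d,\mathring r)$ spheres. With $\gamma:=1/(8(M+1))$, we get
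\[
\prod_i\eta_i^{-4\gamma}\le\prod_i(\eta_i^-)^{-1/2}\qquad\text{on }\D.
\]
Fix allowed positions for the balls preceding $i$. Only boundedly many spheres are near any given cell, so the integral of $(\eta_i^-)^{-1/2}$ over the allowed positions $z_i$ in that cell is at most $C$. Integrating from the last ball to the first proves (a).

(b) Let $v_i\in\Z^d$ be the cell of $z_i$ minus the cell of $x_i$, so that $|v_i|_\infty\le|z_i-x_i|+1$. Let $q$ be the probability on $\Z^d$ proportional to $e^{-|v|_\infty}$. Write $n_{c,v}$ for the number of $i$ with $z_i\in c$ and $v_i=v$, and $n_c=\sum_vn_{c,v}$. Every such $i$ has $m_i(x)\ge n_{c,v}$. Relative entropy is non-negative, so $n_c\log n_c\le\sum_vn_{c,v}\log(n_{c,v}/q(v))$. Summing over $c$,
\[
\sum_i\log m_i(z)\le\sum_i\log\frac{m_i(x)}{q(v_i)}\le\rho(z)+Ch(x).
\]
Since $4\gamma\le1$, it follows that $e^{4\gamma h(z)-2\rho(z)}\le e^{Ch(x)}\prod_i\eta_i(z)^{-4\gamma}q(v_i)$, and (a) applies.\qed

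\subsection{Proof of Lemma~\ref{lem:count}: counting sets of cells}\label{app:count}

(a) Let $B$ have $k\ge1$ components. Tour a smallest animal containing $B$, starting from $p_0=0$, in at most $2\nu(B)$ steps. Let $p_1,\dots,p_k$ be the cells at which the successive components are first met. Then $\sum_l|p_l-p_{l-1}|_\infty\le2\nu(B)$. There are at most $e^{Cs}$ connected sets of $s$ cells containing a given cell. Hence, for $C_0\ge2$ and each $j\ge0$,
\[
\sum_{B\ne\emptyset}e^{-C_0(|B|+(j+1)\kappa(B)+2^{-j}\nu(B))}
\le\sum_{k\ge1}\Big(e^{-C_0(j+1)}\sum_{v\in\Z^d}e^{-2^{-j}|v|_\infty}\sum_{s\ge1}e^{(C-C_0)s}\Big)^k.
\]
The sum over $v$ is at most $C2^{jd}$. For $C_0$ large, the bracket is therefore at most $2^{-j-1}$ for all $j$. Summing over $j$ proves (a).

(b) Let $\xi$ be the restriction of the point process $x$ to $B^+$, so that $h_x(B)\le|B|+h(\xi)$. Bound $e^{\gamma h(\xi)}$ by its sum over all sub-configurations of $\xi$. The bound on the correlation functions gives
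\[
Ee^{\gamma h(\xi)}\le\sum_{n\ge0}\frac{(ez)^n}{n!}\int\un_\D\Big(\prod_i\eta_i^{-2\gamma}+\prod_im_i^{2\gamma}\Big),
\]
where the integral is over the types and the positions in $B^+$ of $n$ balls. By Lemma~\ref{lem:static}(a), the first product contributes at most $e^{Cz|B^+|}$. The second contributes at most $\big(\sum_m(2ez)^mm^{2\gamma m}/m!\big)^{|B^+|}$, and this series converges because $2\gamma<1$.

Thus $Ee^{\gamma h_x(B)}\le e^{C_z|B|}$ for a constant $C_z$ depending on $z$. With $H_0=(C_z+C_0)/\gamma$, part (a) shows that $\sum_B\exp\big(\gamma(h_x(B)-H_0\|B\|_0)\big)$ has finite expectation. Its terms are therefore almost surely bounded, that is, $x\in\X(H_0,0)$.\qed

\end{document}
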